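# Stable Raman localized structures and collapsed snaking in normally dispersive Kerr cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bright and dark localized states of a coherently driven Kerr cavity with normal dispersion and a delayed Raman response. Such states were known from numerical continuation and formal reductions. Here we prove existence and nonlinear stability in the full Lugiato-Lefever equation. For the Raman parameters of fused silica, stable small-amplitude states reach the onset of bistability at exactly one value of the characteristic time, $\tau_c\approx3.76$ fs. They are bright, have an explicit profile, and are not made of locked domain walls. For any Raman fraction, we derive the law governing the locking of two stable domain walls. We verify its hypotheses for a small Raman fraction near the onset of bistability. This gives infinitely many stable bright and dark states, organized in collapsed snaking.

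## I. Introduction

Dissipative localized structures (LSs) are pulses that persist on a uniform background because forcing compensates losses and nonlinearity compensates spreading. In driven Kerr resonators they circulate as temporal solitons, and their spectra are frequency combs [1]. These cavities are described by the Lugiato-Lefever (LL) equation [2].

When dispersion is normal, the usual building block of an LS is a domain wall (DW) joining two continuous-wave (CW) states. Two DWs can lock if their tails oscillate [3]. The locked states lie on a branch that winds around the Maxwell point with decreasing amplitude, a structure called collapsed snaking [4,5]. With second-order dispersion alone the locked states are dark [5]. Bright ones have been observed when third-order dispersion is added [6].

Stimulated Raman scattering (SRS) offers another route to bright states. They were found numerically in Ref. [7], and Refs. [7,8] derived a DW interaction law for a scalar model, formally valid near the onset of bistability. Parra-Rivas, Coulibaly, Clerc and Tlidi [9] then showed by numerical continuation that bright and dark Raman states both undergo collapsed snaking. They left open the derivation of an interaction law from the full equation. On the mathematical side, dark pulses have recently been constructed for a periodic pump, without SRS and without a stability result [10]. We know of no existence or stability proof for an LS of the normal-dispersion LL equation with SRS. Our aim is to give such proofs, and to determine where stable bright states first appear.

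In Sec. II we present the model and our notion of stability. Section III treats the CW states and reduces the problem near the onset of bistability. In Sec. IV we construct stable bright states for the Raman parameters of Ref. [9] (Theorem 1). Section V derives the locking law in the full model (Theorem 2), and Sec. VI proves collapsed snaking of bright and dark states (Theorem 3). Section VII discusses the results and their limits.

## II. The mean-field model with a Raman response

We consider the dimensionless equation of Ref. [9] on the real line,

$$\partial_TA=-(1+i\Delta)A-i\partial_X^2A+i\big[(1-f)|A|^2+fP\big]A+S,\tag{1}$$

where $P=\mathsf R\otimes|A|^2$. The kernel is $\mathsf R=\eta e^{-aX}\sin bX$ for $X>0$ and zero otherwise, with

$$a=\tau_c/\tau_2,\qquad b=\tau_c/\tau_1,\qquad \omega^2=a^2+b^2,\qquad\eta=\omega^2/b .$$

The characteristic time $\tau_c$ is set by the dispersion, length and losses of the cavity. By *silica* we mean $f=0.18$, $\tau_1=12.2$ fs and $\tau_2=32$ fs. The ratio $\xi=2a/\omega$ does not depend on $\tau_c$, and for silica $\xi^2\approx0.5076$.

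Equivalently, $P$ is the bounded solution of

$$P''+2aP'+\omega^2P=\omega^2|A|^2 .\tag{2}$$

The bracket in Eq. (1) is therefore $G(\partial_X)|A|^2$, with $G(\lambda)=1-f+f\omega^2/(\lambda^2+2a\lambda+\omega^2)$. Traveling states $A(X-vT)$ solve a six-dimensional ordinary differential equation. An LS is a nonconstant traveling state with the same CW limit at both ends, and a DW has two different limits.

Let $L$ be the linearization about such a state in its comoving frame, acting on $L^2$. We call the state *stable* if $\sigma=0$ is an isolated, algebraically simple eigenvalue and the rest of the spectrum lies in $\operatorname{Re}\sigma<0$.

**Lemma 1.** *The resolvent $(\sigma-L)^{-1}$ is uniformly bounded for $\operatorname{Re}\sigma\ge-1/2$, $|\sigma|\ge\sigma_\infty$. Here $\sigma_\infty$ depends only on bounds for the parameters, $v$ and $\|A\|_{C^2}$. Small $H^1$ perturbations of a stable state converge exponentially to a translate of it.*

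*Proof.* We adapt an argument used without SRS [11]. Acting on a perturbation and its conjugate,

$$L=-1+\operatorname{diag}(B,\bar B)+V+V_R .$$

Here $B$ is skew-adjoint with spectrum in $i[-\mathrm{const},\infty)$, $V$ is bounded and off-diagonal, and the Raman part $V_R$ maps $L^2$ boundedly into $H^2$.

Let $\mathcal R$ be the resolvent of $-1+\operatorname{diag}(B,\bar B)$. Both of its entries have norm at most 2, and for large $|\sigma|$ at least one is $O(1/|\sigma|)$. Both are $O(1/|\sigma|)$ from $H^2$ to $L^2$. Hence $[\mathcal R(V+V_R)]^2=O(1/|\sigma|)$, and $1-\mathcal R(V+V_R)$ has a bounded inverse.

A stable state thus has a spectral gap. The Gearhart-Prüss theorem gives exponential decay on the spectral complement of the translation mode, in $L^2$, in $H^2$ and by interpolation in $H^1$. The nonlinearity is smooth on $H^1$, so the standard orbital stability theorem applies [12]. ∎

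## III. Continuous wave states near the onset of bistability

### A. Stability of the cusp state

A CW state $A_h$ of intensity $I$ satisfies $S^2=I(1+d^2)$, with $d=\Delta-I$. We label it by

$$m_0=1+d^2-2dI,\qquad m_1=I-2d,\qquad m_1^2-3m_0=\Delta^2-3 .$$

Bistability begins at the cusp $m_0=m_1=0$, where $\Delta=\sqrt3$, $I=2/\sqrt3$ and $d=1/\sqrt3$. In the bistable regime we call the bottom and top states $A_b$ and $A_t$.

In a frame of speed $v$, perturbations $e^{\sigma T+\lambda X}$ obey

$$(1+\sigma-v\lambda)^2+(d+\lambda^2)\big[d+\lambda^2-2IG(\lambda)\big]=0.\tag{3}$$

Its roots $\lambda$ are the spatial eigenvalues. Near the cusp, $\sigma_+(\lambda)$ denotes the small root $\sigma$. Define

$$\omega_*^2=\frac{2f}{\sqrt3}\Big[1-\Big(1-\frac f3\Big)\xi^2\Big],\qquad \tau_*=\frac{\tau_1\tau_2\,\omega_*}{\sqrt{\tau_1^2+\tau_2^2}} .\tag{4}$$

For silica, $\omega_*\approx0.3297$ and $\tau_*\approx3.76$ fs.

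**Lemma 2.** *Consider the cusp state for silica. If $\tau_c<\tau_*$, it is unstable to long waves. If $\tau_c\ge\tau_*$, then $\operatorname{Re}\sigma<0$ for every $\lambda=ik\ne0$, and $\operatorname{Re}\sigma_+(ik)\le-\mathrm{const}\,k^4$ for small $k$. These last two properties also hold for $f=0$.*

*Proof.* The speed does not affect $\operatorname{Re}\sigma$, so take $v=0$. Put $z=\sqrt3k^2$, $y=k^2/\omega^2$, $\Omega=\sqrt3\omega^2$ and $j=1-\xi^2$. Equation (3) reads

$$(1+\sigma)^2=\Phi\equiv\tfrac13(1-z)\big(3+z+4[G(ik)-1]\big).$$

Both roots have negative real part exactly when $1-\operatorname{Re}\Phi-(\operatorname{Im}\Phi)^2/4>0$. For $f=0$ this holds for all $k\neq0$. In general the left side equals $2yY/3$, with

$$Y=\Omega\Big(1+\frac z2\Big)-2f\frac{(1-z)(j-y)}{Z}-\epsilon\frac{(1-z)^2}{Z^2}.$$

Here $Z=(1-y)^2+\xi^2y\ge0.443$ and $\epsilon=2f^2\xi^2/3<0.011$. At $k=0$ we have $Y=\Omega-\Omega_*$, where $\Omega_*=\sqrt3\omega_*^2>0.188$. This proves the first claim. For $\Omega\ge\Omega_*$ there are three cases.

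1. If $z\le1$ and $y\le j$, then $Z\le1$, and
$$j-\frac{j-y}{Z}=\frac{y(1-j-j^2+jy)}{Z}\ge\frac{0.265\,y}{Z},\qquad \frac1{Z^2}-1=\frac{y(1+j-y)(1+1/Z)}{Z}\le\frac{4.87\,y}{Z}.$$
Hence $Y\ge\Omega-\Omega_*+0.04y$.

2. If $z\le1$ and $y>j$, then $Y\ge\Omega-\epsilon/Z^2>0.13$.

3. If $z>1$, we use $y(y-j)/Z=1+(y-1)/Z\le1+1/(2\xi)$ and $y/Z^2\le4.45$. They give $yY\ge z+z^2/2-0.62(z-1)-0.05(z-1)^2>0$. ∎

### B. Reduction to a scalar equation

Write $A=A_h(1+w)$, and let $N=G(\partial_X)|A|^2-I$ be the change of the nonlinear index. Traveling states satisfy

$$w=J(\partial_X)[N(1+w)],\qquad G^{-1}(\partial_X)N=I(w+\bar w+|w|^2),\tag{5}$$

with $J(\lambda)=(d-i+iv\lambda+\lambda^2)^{-1}$. The linear part has the symbol

$$\Lambda(\lambda)=I(J+\bar J)-1/G=\sum_j\Lambda_j\lambda^j,$$

where the bar conjugates coefficients. At the cusp $\Lambda_0=0$, and the first Taylor coefficients of $J$ are

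$$J_0=\tfrac{\sqrt3}2e^{i\pi/3},\qquad J_1=-ivJ_0^2,\qquad J_2=-J_0^2-v^2J_0^3 .$$

With $h=1-f$, expansion to fourth order gives

$$\begin{aligned}
\Lambda_1&=\tfrac32v-f\xi/\omega,\\
\Lambda_2&=\tfrac{\sqrt3}2+\tfrac32v^2-f(1-h\xi^2)/\omega^2,\\
\Lambda_3&=\tfrac98v^3+fh\xi(2-h\xi^2)/\omega^3,\\
\Lambda_4&=-\tfrac32-\tfrac{9\sqrt3}8v^2+\tfrac9{16}v^4+fh(1-3h\xi^2+h^2\xi^4)/\omega^4 .
\end{aligned}\tag{6}$$

For any CW state near the cusp, let $v_g$ be the speed at which $\Lambda_1=0$, and set $m_2=\Lambda_2|_{v=v_g}$. This is an effective diffusion coefficient. At the cusp,

$$v_g=\frac{2f\xi}{3\omega},\qquad m_2=\frac{\sqrt3}2\Big(1-\frac{\tau_*^2}{\tau_c^2}\Big).$$

The triple $(m_0,m_1,m_2)$ is therefore a system of local coordinates for $(I,d,\tau_c)$ around the cusp with $\tau_c=\tau_*$.

Now fix the cusp, a speed $v$, and either silica with $\tau_c\ge\tau_*$ or $f=0$. By Lemma 2, the only imaginary spatial eigenvalue at $\sigma=0$ is $\lambda=0$. Its multiplicity is $p=1$ if $v\ne v_g$. If $v=v_g$, it is $p=2$ when $m_2>0$ and $p=3$ when $m_2=0$.

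**Lemma 3.** *The following holds for nearby parameters and some $\sigma_0>0$.*

*(i) Traveling states uniformly close to the cusp state correspond to the small solutions of an equation $N^{(p)}=\Psi(N,\dots,N^{(p-1)})$. The function $\Psi$ can be taken as smooth as desired.*

*(ii) For $|\sigma|\le\sigma_0$, the solutions of the eigenvalue problem with at most slow exponential growth correspond to the solutions of*

$$\nu^{(p)}=\sum_{j<p}\big[\partial_j\Psi+\sigma b_j(X,\sigma)\big]\nu^{(j)},\tag{7}$$

*where $\nu$ is the perturbation of $N$. The $b_j$ are analytic in $\sigma$ and differ from their CW values by $O(\|N\|_{C^p})$.*

*(iii) Along each such state, $\sum_jb_j(X,0)N^{(j+1)}=-\partial_v\Psi$.*

*Proof.* Part (i) is the center manifold theorem [13]. The center subspace is a single Jordan chain, and Eq. (5) shows that $N\ne0$ on its eigenvector. Hence $N,\dots,N^{(p-1)}$ are coordinates on the manifold.

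For (ii), which is in the spirit of Ref. [14], note that the eigenvalue problem is a uniformly small perturbation of a constant-coefficient system. By roughness of exponential dichotomies, its slowly growing solutions form a $p$-dimensional space. This space is analytic in $\sigma$ and $O(\|N\|_{C^p})$-close to the CW one at each $X$. On it, $\nu^{(p)}$ is a combination of lower derivatives. At $\sigma=0$ it is the tangent space of the center manifold, which gives Eq. (7). Cauchy's estimate bounds the $b_j$.

For (iii), we produce slowly growing solutions of $L\mathcal W=A'$ in two ways. We can differentiate the eigenvalue problem in $\sigma$, or the family of center-manifold solutions in $-v$. Their $N$-components solve Eq. (7) at $\sigma=0$ with the forcings $\sum b_jN^{(j+1)}$ and $-\partial_v\Psi$, respectively. Their difference solves the unforced equation, so the forcings coincide. ∎

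For a CW state, Eq. (7) reads $\Pi(\partial_X,\sigma)\nu=0$, where $\Pi$ is the monic polynomial whose roots are the $p$ small roots of Eq. (3). Near the origin, $\Pi$ is a nonvanishing multiple of $\sigma-\sigma_+(\lambda)$. Since $\sigma$ enters Eq. (3) only through $v\lambda-\sigma$, the value of $b_0$ at the cusp and $\sigma=0$ is $3/(2\Lambda_p)$.

## IV. Formation of bright localized states in fused silica

We now take silica. At the cusp with $\tau_c=\tau_*$ and $v=v_g\equiv v_0$,

$$v_0\approx0.2594,\qquad\Lambda_3\approx4.669,\qquad\Lambda_4\approx-2.572 .$$

In this section $\Lambda_3$ and $\Lambda_4$ denote these values. We also define

$$\beta=\tfrac{3\sqrt3}8v_0\approx0.1685,\qquad r=\frac{\beta}{6\Lambda_3}\approx0.00601,\qquad\varkappa=1+\tfrac{\sqrt3}2v_0^2,$$

$$c_*=\tfrac{18}{35}+\tfrac{72}{35}\varkappa r-\tfrac{16}7\Lambda_4r^2-\tfrac{16}{15}v_0\beta r\approx0.527 .$$

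**Theorem 1.** *(a) Fix $\mu_0>0$, $\mu_1$ and $\mu_2\ge0$ such that*

$$\mathcal M(\alpha)=-\tfrac34\mu_0-\tfrac15(3\mu_1+4r\mu_2)\alpha-c_*\alpha^2\tag{8}$$

*has two positive roots $\alpha_-<\alpha_+$. Let $(m_0,m_1,m_2)=(\delta^4\mu_0,\delta^2\mu_1,\delta^2\mu_2)$. For all small $\delta>0$ and for $\alpha=\alpha_\pm$, Eq. (1) has a bright LS on $A_b$ with*

$$|A|^2=I+\delta^2\alpha\operatorname{sech}^2\!\big(\delta\sqrt{r\alpha}\,X\big)+O(\delta^3),\qquad v=v_g-\tfrac49\beta\delta^2\alpha+O(\delta^3),$$

*uniformly in $X$. The state with $\alpha_+$ is stable and the one with $\alpha_-$ is unstable.*

*(b) Fix $\tau_c\ne\tau_*$ and a bound on $|v|$. Then no stable LS exists with $(\Delta,S)$ sufficiently close to the cusp and $A$ uniformly close enough to the cusp state. The same is true for $f=0$.*

### A. Existence

We iterate Eq. (5), starting from $w=JN+J(NJN)+\dots$. The reduced vector field is nilpotent at the cusp, so these series in $\partial_X$ terminate at each Taylor order. They give an identity between Taylor expansions on the center manifold, which determines $\Psi$.

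The terms without derivatives sum to

$$-\frac{N(m_0+m_1N+N^2)}{1+(d-N)^2}.$$

The quadratic terms are $I\big[2\operatorname{Re}J(NJN)+|JN|^2\big]$. At the cusp, their coefficients with one and two derivatives are

$$\begin{aligned}
(N^2)':&\quad I\operatorname{Re}(3J_0J_1+J_0\bar J_1)=\beta,\\
NN'':&\quad I\operatorname{Re}(6J_0J_2+2J_1^2+2J_0\bar J_2)=\tfrac{15}4\varkappa,\\
N'^2:&\quad I\operatorname{Re}(4J_0J_2+2J_1^2+|J_1|^2)=3\varkappa .
\end{aligned}$$

Set $N=\delta^2u(x)$, $x=\delta X$ and $v=v_g-\frac23\delta^2c$ with $c>0$. Then $\Lambda_1=-\delta^2c+O(\delta^4)$ and $\Lambda_2=\delta^2(\mu_2-2v_0c)+O(\delta^4)$. The reduced equation, multiplied by $\Lambda_3\delta^{-5}$, becomes

$$\mathcal O\equiv\Lambda_3u'''-cu'+\beta(u^2)'+\delta\,\mathcal P(u,u',u'';c,\delta)=0,\tag{9}$$

where $\mathcal P$ is smooth and vanishes for $u\equiv0$. Along solutions of the $\delta=0$ equation,

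$$\mathcal P|_{\delta=0}=(\mu_2-2v_0c)u''+\Lambda_4u''''+\tfrac34\varkappa(5uu''+4u'^2)-\tfrac34u(\mu_0+\mu_1u+u^2).$$

Equation (9) is a perturbed Korteweg-de Vries (KdV) equation. We select its pulses by a Melnikov argument, as in Ref. [15]. At $\delta=0$ it has the soliton

$$u_0=\alpha\operatorname{sech}^2(\sqrt{r\alpha}\,x),\qquad c=\tfrac23\beta\alpha,$$

and the constant solutions near $u=0$ form a normally hyperbolic line. This line and its two-dimensional stable manifold persist smoothly in $\delta$ [16]. The flow on the line is $u'=-\delta\,[3\mu_0/(4c)+O(\delta)+O(u)]\,u$. For $\delta>0$, the persisting manifold is therefore the stable manifold of $u=0$.

Let $\Gamma(c,\delta)$ be the gap between this manifold and the one-dimensional unstable manifold of $u=0$. At a zero of $\Gamma$, Melnikov's formula gives its derivative with respect to any parameter as $\int\psi\,\partial\mathcal O\,dx$. Here $\psi$ is the suitably normalized solution of the adjoint variational equation that decays at $+\infty$. At $\delta=0$ we have $\Gamma\equiv0$ and $\psi=u_0$. Hence

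$$\Gamma=\delta\int u_0\,\mathcal P|_{\delta=0}\,dx+O(\delta^2),$$

together with its $c$-derivative. Writing $\langle\cdot\rangle$ for an integral divided by $\|u_0\|^2=\int u_0^2$, we have

$$\langle u_0^3\rangle=\tfrac45\alpha,\quad\langle u_0^4\rangle=\tfrac{24}{35}\alpha^2,\quad\langle u_0'^2\rangle=\tfrac45r\alpha,\quad\langle u_0u_0'^2\rangle=\tfrac{16}{35}r\alpha^2,\quad\langle u_0''^2\rangle=\tfrac{16}7r^2\alpha^2 .$$

Substitution gives

$$\Gamma=\delta\|u_0\|^2\mathcal M(\alpha)+O(\delta^2).\tag{10}$$

Each simple root of $\mathcal M$ thus yields a homoclinic orbit $u=u_0+O(\delta)$. The profile in Theorem 1 follows from $|A|^2-I=N+O(\delta^3)$. The assumption on $\mathcal M$ forces $m_1<0$ and $m_1^2>4m_0>0$, so the system is bistable and the background is $A_b$.

### B. Stability

We first check the background. For small $k$,

$$\operatorname{Re}\sigma_+(ik)=\sigma_+(0)-\gamma_2k^2-\gamma_4k^4+O(k^6).$$

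Here $\sigma_+(0)\approx-m_0/2$, the coefficient $\gamma_2$ is a positive multiple of $m_2$ up to $O(m_0)$, and $\gamma_4$ stays positive by Lemma 2. The expression is thus negative for $|k|\le k_0$, with $k_0$ independent of $\delta$. Lemmas 1 and 2 cover the other wavenumbers, so the CW spectrum lies in $\operatorname{Re}\sigma<0$.

Next we exclude $\operatorname{Re}\sigma\ge0$, $|\sigma|\ge\sigma_0$, for any fixed $\sigma_0>0$. For large $\sigma$ this is Lemma 1. On the remaining compact set, $L$ is a small relatively bounded perturbation of the operator at the cusp state, which has no spectrum there.

For $|\sigma|\le\sigma_0$ we use Eq. (7) and a weight. Fix $\theta>0$ with $3\Lambda_3\theta^2<c$. We have

$$\sigma_+'(\lambda)=-\tfrac23\delta^2c+2\Lambda_3\lambda^2+O(\delta^4+\delta^2|\lambda|+|\lambda|^3).$$

Integration from the imaginary axis gives

$$\operatorname{Re}\sigma_+(t+ik)<-\mathrm{const}\;t(\delta^2+k^2),\qquad0\le t\le\delta\theta,\quad|k|\le k_0 .\tag{11}$$

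So for $\operatorname{Re}\sigma\ge0$ no spatial eigenvalue lies in the strip $0\le\operatorname{Re}\lambda\le\delta\theta$. Eigenfunctions and generalized eigenfunctions are then the same in $L^2$ and in the space $L^2_\theta$ with norm $\|e^{-\theta x}\nu\|_{L^2}$.

*Intermediate eigenvalues.* Let $M\delta^3\le|\sigma|\le\sigma_0$, with $M$ large. On the line $\operatorname{Re}\lambda=\delta\theta$,

$$|\Pi(\lambda,\sigma)|\ge\mathrm{const}\;\delta\,(|\sigma|^{2/3}+|\lambda|^2).$$

Indeed, if $|\lambda|\ll|\sigma|^{1/3}$, then $|\sigma-\sigma_+|\ge|\sigma|/2$. Otherwise Eq. (11) applies for $|k|\le k_0$, and $|\Pi|\gtrsim|k|^3$ beyond.

Equation (7) has the form $\Pi(\partial_X,\sigma)\nu=\sum V_j\nu^{(j)}$. By Eq. (9) and Lemma 3, $V_0=O(\delta^3+\delta^2|\sigma|)$ and $V_1,V_2=O(\delta^2)$. On $L^2_\theta$, therefore,

$$\Big\|\sum V_j\partial_X^j\,\Pi^{-1}\Big\|\lesssim\delta^2|\sigma|^{-2/3}+\delta|\sigma|^{-1/3}+\delta .$$

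This norm is below one for large $M$ and small $\delta$, so there is no eigenvalue in this range.

*Small eigenvalues.* Put $\sigma=\frac23\delta^3s$ with $s$ bounded. Equation (7) becomes $\mathcal T(s)\nu=0$, where $\mathcal T$ is analytic in $s$ and

$$\mathcal T(s)=L_0-s+O(\delta),\qquad L_0=\partial_x(\Lambda_3\partial_x^2-c+2\beta u_0),$$

as operators from $H^3_\theta$ to $L^2_\theta$.

We use the following theorem of Pego and Weinstein [17], rescaled and reflected in $x$. *For $0<3\Lambda_3\theta^2<c$, the only spectrum of $L_0$ in $L^2_\theta$ with $\operatorname{Re}s\ge0$ is the isolated eigenvalue $0$. It has geometric multiplicity one and algebraic multiplicity two.*

It remains to follow this double eigenvalue, a problem studied for related equations in Ref. [15]. Fix a test function $\chi$ with $\int u_0\chi=1$. For small $s$ we solve $\mathcal T(s)\nu=\mathcal E(s)\chi$, with a linear normalization such that $\nu=u'$ at $s=0$. The eigenvalues near zero are the zeros of the analytic function $\mathcal E$, and $\mathcal E(0)=0$.

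At $\delta=0$, the identities $L_0\partial_cu_0=u_0'$ and $L_0^*u_0=0$ give

$$\mathcal E(s)=-\tfrac12\,\partial_c\|u_0\|^2\,s^2+O(s^3).$$

For $\delta>0$, Lemma 3(iii) states that $\mathcal T'(0)u'=\partial_c\mathcal O$. Pairing with $\psi$ gives $\mathcal E'(0)=[1+o(1)]\,\partial_c\Gamma$. By Rouché's theorem $\mathcal E$ has exactly one other small zero. Equation (10), with $\|u_0\|^2\propto c^{3/2}$ and $\alpha\propto c$, locates it at

$$s_1=\tfrac43\delta\,\alpha\mathcal M'(\alpha)\,[1+o(1)].$$

This is negative for $\alpha_+$ and positive for $\alpha_-$. Since $\mathcal E'(0)\neq0$, the translation eigenvalue is simple. This proves part (a).

### C. Influence of $\tau_c$

We now prove part (b). If $\tau_c<\tau_*$, Lemma 2 shows that every CW state near the cusp is unstable, and so is any LS on it.

Let $\tau_c>\tau_*$ or $f=0$. By compactness it suffices to treat speeds near a fixed $v$. If $v\neq v_g$, the reduced equation is of first order and has no homoclinic orbit. If $v=v_g$, it is of second order, with $b_0>0$.

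Suppose that a stable LS exists in the second case. At $\sigma=\sigma_0$ the coefficient of $\nu$ in Eq. (7) is positive for all $X$. Since the background is stable, $\Pi$ has no zero root for $0\le\sigma\le\sigma_0$. Its two roots are therefore real and of opposite signs throughout this interval.

Write $(\nu,\nu')\propto(\sin\varphi,\cos\varphi)$. Let $\varphi_-$ and $\varphi_+$ be the angles of the solutions decaying at $-\infty$ and at $+\infty$, with $\varphi_-(-\infty)\in(0,\pi/2)$ and $\varphi_+(+\infty)\in(\pi/2,\pi)$.

At $\sigma=\sigma_0$ both angles remain in these intervals, so $\varphi_-<\varphi_+$. At $\sigma=0$ both solutions are multiples of $N'$, which has a zero. Angles cross multiples of $\pi$ only upwards, so $\varphi_-\ge\varphi_++\pi$. The two angles thus coincide for some $\sigma\in(0,\sigma_0)$. This is an unstable eigenvalue, a contradiction. ∎

## V. Locking of domain walls in the full model

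In this section $f$, $\Delta$ and $\tau_c$ are arbitrary. With $U=(\operatorname{Re}A,\operatorname{Im}A,P)$, Eqs. (1) and (2) in a moving frame take the local form

$$E\,\partial_TU=\mathcal F(U)\equiv\mathcal AU+vEU'+n(U)+S\mathbf e .$$

Here $E=\operatorname{diag}(1,1,0)$, $\mathbf e=(1,0,0)$, $\mathcal A$ is a second-order operator with constant coefficients, and $n$ is polynomial.

Let $U_1$ be a stable DW from a CW state $U_-$ to a CW state $U_+$, and let $U_2$ be a stable DW from $U_+$ back to $U_-$. Their linearizations $\mathcal L_j$ have exponentially localized adjoint null vectors $\psi_j$, normalized by $\langle\psi_j,EU_j'\rangle=1$. From now on $\langle\cdot,\cdot\rangle$ is the bilinear integral pairing. Each wall continues in $S$, with $v_j'\equiv dv_j/dS=-\langle\psi_j,\mathbf e\rangle$. We make two hypotheses.

**(H1)** At $S=S_M$ the two walls have the same speed $v_M$, and $\gamma=v_2'-v_1'\ne0$.

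**(H2)** The spatial eigenvalues of $U_+$ closest to the imaginary axis are a simple pair $\lambda_*,\bar\lambda_*$, where $\lambda_*=-Q+iK$ and $Q,K>0$.

Then, for some $Q'>Q$, and together with derivatives,

$$U_1-U_+=\operatorname{Re}(\zeta e^{\lambda_*X})+O(e^{-Q'X})\quad(X\to\infty),\qquad U_2-U_+=O(e^{Q'X})\quad(X\to-\infty).$$

We define

$$C=-\big\langle\psi_2,\,[n'(U_2)-n'(U_+)]\,\zeta e^{\lambda_*X}\big\rangle .\tag{12}$$

**Theorem 2.** *Assume (H1) and (H2). For every large $D$ there is an LS*

$$U=U_1(X)+U_2(X-D)-U_++O(e^{-QD})$$

*at a pump value $S(D)$, with*

$$\gamma\,[S(D)-S_M]=-\operatorname{Re}(Ce^{\lambda_*D})+o(e^{-QD}),\qquad v-v_M=v_1'\,[S(D)-S_M]+o(e^{-QD}).\tag{13}$$

*These relations may be differentiated in $D$. For some $\sigma_0>0$, the spectrum in $\operatorname{Re}\sigma\ge-\sigma_0$ consists of two eigenvalues, counted with multiplicity: zero and*

$$\sigma_1=\operatorname{Re}(\lambda_*Ce^{\lambda_*D})+o(e^{-QD}).\tag{14}$$

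To leading order, the widths and growth rates of the locked states are thus the fixed points and growth rates of the interaction law

$$\partial_TD=\gamma(S-S_M)+|C|e^{-QD}\cos(KD+\arg C).\tag{15}$$

The proof follows the gluing methods of Refs. [18,19]. We give it directly because we need $C$ and $\sigma_1$.

### A. Construction of the branch

Let $U_D=U_1+U_2(\cdot-D)-U_+$. From now on $\psi_2$ and $U_2'$ are centered at $D$. At $(v_M,S_M)$, the residual $H_D=\mathcal F(U_D)$ is bounded by a constant times $|U_1-U_+|\,|U_2(\cdot-D)-U_+|$. Hence $H_D$ and $\partial_DH_D$ are $O(e^{-QD})$ in the supremum norm.

We seek $U=U_D+W$, $v=v_M+\tilde v$ and $S=S_M+\tilde S$, with $W\in C_b^2$ and $\langle\psi_j,EW\rangle=0$. The linear part of this problem is

$$(W,\tilde v,\tilde S)\mapsto\mathcal F'(U_D)W+\tilde vEU_D'+\tilde S\mathbf e .$$

It is Fredholm of index zero. Indeed, for $\operatorname{Re}\sigma\ge0$ both CW states are hyperbolic, with the same number of unstable spatial eigenvalues as for large $\sigma$ [12].

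Its inverse is bounded uniformly in large $D$. Otherwise, take a sequence of unit vectors with $D\to\infty$ whose images tend to zero. Local limits around wall $j$ solve $\mathcal L_jW+\tilde vEU_j'+\tilde S\mathbf e=0$, so $\tilde v=v_j'\tilde S$ for both $j$. By (H1), $\tilde v=\tilde S=0$, and the constraints then give $W=0$. Local limits far from both walls are bounded solutions of a hyperbolic constant-coefficient system, so they also vanish. The sequence therefore tends to zero, a contradiction.

The contraction principle now gives a solution smooth in $D$. The quantities $(W,\tilde v,\tilde S)$ and their $D$-derivatives are $O(e^{-QD})$. The solution stays near a hyperbolic CW state at both ends, so it is an LS.

Near the first wall, $e^{QD}H_D\to0$ pointwise. Near the second,

$$H_D(D+X)=\operatorname{Re}\big\{e^{\lambda_*D}[n'(U_2(X))-n'(U_+)]\,\zeta e^{\lambda_*X}\big\}+o(e^{-QD}).$$

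Moreover $\mathcal F'(U_D)^*\psi_j\to0$ in $L^1$. Projection on $\psi_1$ and $\psi_2$, with dominated convergence, gives

$$\tilde v-v_1'\tilde S=o(e^{-QD}),\qquad\tilde v-v_2'\tilde S=\operatorname{Re}(Ce^{\lambda_*D})+o(e^{-QD}).$$

This is Eq. (13). Differentiating each projected equation in the frame of its own wall preserves these estimates and replaces $\zeta$ by $\lambda_*\zeta$.

### B. The locking eigenvalue

Let $\mathcal L$ be the linearization about the LS. Choose $\sigma_0$ smaller than the spectral gaps of both walls. For $\operatorname{Re}\sigma\ge-\sigma_0$ and $|\sigma|\le\sigma_\infty$, consider the problem

$$(\mathcal L-\sigma E)W=g+\sum_j\kappa_jEU_j',\qquad\langle\psi_j,EW\rangle=z_j ,$$

with unknowns $(W,\kappa)$. The same compactness argument, now using the stability of the walls, shows that it is uniformly solvable.

Write $\kappa=\mathsf M(\sigma)z-\ell(\sigma)g$. Projection on $\psi_j$ gives

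$$\mathsf M(\sigma)=-\sigma\,\mathrm{Id}+o(1),\qquad\ell_j(\sigma)g=\langle\psi_j,g\rangle+o(1)\|g\|_\infty .$$

The eigenvalues are the zeros of $\det\mathsf M$, with multiplicity. By Rouché's theorem there are exactly two, and Lemma 1 excludes larger $\sigma$.

To locate them, we use $\mathcal LU'=0$ and $\mathcal L\,\partial_DU=-\dot vEU'-\dot S\mathbf e$, where dots denote $D$-derivatives. We insert $W=U'$ and $W=\partial_DU$, both with $\kappa=0$. The corresponding vectors are $z^{(0)}=(1,1)+o(1)$ and $z^{(1)}=(0,-1)+o(1)$, and

$$\begin{aligned}
\mathsf Mz^{(0)}&=-\sigma\,[(1,1)+o(1)],\\
\mathsf Mz^{(1)}&=\sigma\,[(0,1)+o(1)]-\dot v\,(1,1)+\dot S\,(v_1',v_2')+o(e^{-QD}).
\end{aligned}$$

Thus $\det\mathsf M$ is a nonzero multiple of $\sigma\{\sigma[1+o(1)]+\gamma\dot S+o(e^{-QD})\}$. The differentiated form of Eq. (13) now gives Eq. (14). ∎

## VI. Collapsed snaking of Raman bright and dark states

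If $C\ne0$, Eqs. (13) and (14) describe an infinite collapsed snaking branch. The extreme values of $S-S_M$ on successive half-oscillations have the limiting ratio $-e^{-\pi Q/K}$.

Every period in which $e^{-QD}$ exceeds a large multiple of $|S-S_M|$ contains a solution near a descending zero of $\operatorname{Re}(Ce^{\lambda_*D})$. By Eq. (14), this solution is stable. Hence at least

$$\frac{K}{2\pi Q}\ln\frac1{|S-S_M|}-O(1)\tag{16}$$

stable LSs coexist near $S_M$, and infinitely many coexist at $S_M$. They are bright if $U_+$ is the top CW state and dark if it is the bottom one.

We now show that SRS produces this situation. For $f=0$, let $q_t$ and $q_b$ be the distances from the imaginary axis to the nearest spatial eigenvalues of $A_t$ and $A_b$. We use the following condition on the Raman-free equation.

**(H0)** For $f=0$ there is a stable stationary DW between $A_b$ and $A_t$, whose speed has nonzero derivatives with respect to both $S$ and $\Delta$.

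**Theorem 3.** *Fix any $\tau_1,\tau_2>0$.*

*(a) Condition (H0) holds for every $\Delta>\sqrt3$ sufficiently close to $\sqrt3$, with $q_t,q_b\sim3^{-1/4}(\Delta^2-3)^{1/2}$.*

*(b) Let $\Delta$ be any detuning at which (H0) holds. Let $0<\tau_c<\tau_2q_t$, outside a set with no accumulation point in $[0,\tau_2q_t)$. Then for all sufficiently small $f>0$, (H1) and (H2) hold on the top state, with $C\ne0$ and $\lambda_*=-a+ib+O(f)$. The same statement holds on the bottom state, with $q_b$ in place of $q_t$.*

*In particular, for small $\tau_c$ and then small $f>0$, infinitely many stable bright LSs and infinitely many stable dark LSs coexist at $S=S_M$.*

*Proof of (a).* Apply Lemma 3 with $f=0$ and $p=2$. Put $\Delta^2-3=\delta^2$, $N=\delta u(x)$, $x=\delta X$, $v=\delta c$, $m_0=\delta^2\mu_0$ and $m_1=\delta\mu_1$. The expansion of Sec. IV gives

$$\tfrac{\sqrt3}2u''+\tfrac32cu'-\tfrac34u(\mu_0+\mu_1u+u^2)=O(\delta).$$

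At $\delta=c=0$, $\mu_0=2/3$ and $\mu_1=-\sqrt3$, this equation has the monotone front

$$u=\frac{2/\sqrt3}{1+\exp(-3^{-1/4}x)} .$$

Its Melnikov integrals with respect to $c$ and to a constant forcing are nonzero multiples of $\int u'^2$ and $\int u'$. To leading order, changes of $S$ and $\Delta$ act as such a forcing, proportional to $d(S^2)-2Id\,d\Delta$. The implicit function theorem therefore gives a stationary DW whose speed has nonzero derivatives in both parameters.

Lemmas 1 and 2 exclude unstable spectrum with $|\sigma|\ge\sigma_0$, as before. For $M\delta^2\le|\sigma|\le\sigma_0$ and $\operatorname{Re}\sigma\ge0$, we have $|\Pi(ik,\sigma)|\gtrsim|\sigma|+k^2$. Since $V_0=O(\delta^2+\delta|\sigma|)$ and $V_1=O(\delta)$, there is no spectrum in this range when $M$ is large.

For $\sigma=O(\delta^2)$, the rescaled Eq. (7) converges in norm to the self-adjoint linearization about the front. Because $u'>0$, zero is its simple top eigenvalue, isolated from the rest of the spectrum. The one nearby eigenvalue for $\delta>0$ is the translation eigenvalue, so the DW is stable.

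*Proof of (b).* At $f=0$, let $A_1$ be the DW that ends on the chosen state $A_+$, and let $A_2$ be its mirror image. Then $v_2=-v_1$, so $\gamma\neq0$. The Raman term is a small bounded perturbation. The two walls, their stability and the crossing of their speeds therefore persist for small $f$, which gives (H1).

At $f=0$, the spatial eigenvalues of the six-dimensional system are the Raman-free ones together with $\lambda_0=-a+ib$ and $\bar\lambda_0$. The assumption on $\tau_c$ says that $a<q_+$, where $q_+$ is $q_t$ or $q_b$ as appropriate. This gives (H2).

It remains to compute $C$. Since $\lambda_0$ is not a Raman-free spatial eigenvalue, the tail vector has the form $\zeta=(f\zeta_A,\zeta_P)$, with components that converge as $f\to0$. At $f=0$ we have $P_1'=\mathsf R\otimes(|A_1|^2)'$, which gives

$$\zeta_P=-\frac{i\eta}{\lambda_0}\,\hat\rho,\qquad\hat\rho=\int(|A_1|^2)'\,e^{-\lambda_0X}\,dX .$$

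The third component of $\psi_2$ is $O(f)$, because $P$ enters Eq. (1) with the factor $f$. It contributes $O(f^2)$ to Eq. (12).

Let $L_2$ and $L_+$ be the Raman-free linearizations about $A_2$ and $A_+$, and let $\psi$ be the adjoint null vector of $L_2$. Regard $iA$ as a vector in $\mathbb R^2$. Then

$$\lim_{f\to0}\frac Cf=-\big\langle\psi,\;(L_2-L_+)(\zeta_Ae^{\lambda_0X})+(iA_2-iA_+)\,\zeta_Pe^{\lambda_0X}\big\rangle .$$

The two terms involving the state $A_+$ cancel, by the eigenvector equation for $\zeta$. The term with $L_2$ vanishes after integration by parts, which is allowed because $\psi$ decays at $-\infty$ at any rate below $q_+$, and $a<q_+$. Therefore

$$C=\frac{if\eta}{\lambda_0}\,\hat\rho\,\hat\varrho+o(f),\qquad\hat\varrho=\int\psi\cdot(iA_2)\,e^{\lambda_0X}\,dX .\tag{17}$$

Since $\lambda_0$ is proportional to $\tau_c$, both $\hat\rho$ and $\hat\varrho$ are analytic in $\tau_c$ on a neighborhood of $[0,\tau_2q_+)$. At $\tau_c=0$, $\hat\rho$ is the intensity jump across the wall and $\hat\varrho=\partial v_2/\partial\Delta$. Both are nonzero, so their zeros cannot accumulate in that interval. Away from these zeros, $C\neq0$ for small $f>0$. ∎

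## VII. Discussion and Conclusions

We have established two mechanisms by which SRS creates stable bright states in the normal dispersion regime.

The first is the locking mechanism of Refs. [7–9]. Equation (15) gives its law in the full LL model, with exponents from Eq. (3) and the coefficient (12). Theorem 3 shows that infinitely many stable states result, which no finite computation can establish. As $f\to0$, the snaking geometry depends only on the material. Successive stable widths differ by $2\pi\tau_1$ in physical time, and successive folds approach $S_M$ with the ratio $e^{-\pi\tau_1/\tau_2}$. For the silica times these values are about 77 fs and 0.30.

The second mechanism involves no DW locking and, to our knowledge, has not been described before. At $\tau_c=\tau_*$ the Raman response cancels the effective diffusion of the cusp state. The nonlinear convection and third-order dispersion that it also generates then support KdV solitons. These are stable for the actual Raman fraction $f=0.18$, arbitrarily close to $\Delta=\sqrt3$. No other value of $\tau_c$ has this property, and neither does the equation without SRS.

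The existence range of these solitons is a large part of the bistable interval. For $m_2=0$, the condition of Theorem 1 is $m_1<0$ and $m_1^2>\frac{25}3c_*m_0\approx4.39\,m_0>0$. To leading order, $S^2$ is an affine function of $t^3-3t$, where $t=m_1/\sqrt{\Delta^2-3}$. The bistable interval is $|t^3-3t|<2$, and the condition becomes $-0.27<t^3-3t<2$. Stable bright states therefore occupy about 57% of that interval in the limit $\Delta\to\sqrt3$.

The results have limits. All of them concern the real line rather than a finite ring. Theorem 1 is local, and we do not estimate how small $\delta$ must be. Theorem 3 requires small $f$. At $f=0.18$ with $\Delta=4$ or $5$, where Ref. [9] computes, Theorem 2 reduces the problem to (H1), (H2) and $C\neq0$, but we have not proved these conditions there. Finally, we have justified the fixed points and growth rates of Eq. (15), but not its transient solutions.
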